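# The fluting instability of self-similar icicles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An icicle growing in still air gives up its latent heat to a rising boundary layer. Theory predicts a universal self-similar shape, which has been proposed as an attractor. Laboratory icicles follow it only in some cases, and least well in still air. We couple a slender icicle to the three-dimensional boundary layer equations without assuming axisymmetry. For Prandtl numbers between 2/3 and 1, which include that of air, we prove that the self-similar shape is linearly unstable to lengthwise flutes of every azimuthal order $m\ge4$. Their amplitude, relative to the radius, grows as a power of the icicle length. The exponent is independent of the ambient temperature, the water supply and the tip speed. At infinite Prandtl number, we find the exponents in closed form and construct fully nonlinear fluted icicles for every $m\ge3$.

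---

The icicles along a roof edge look much alike from a distance, although few of them are truly round. Each thickens as a film of water freezes on its sides, at a rate set by the loss of heat to the air, and lengthens by a separate process at the tip [1]. The shape guides the air, and the air in turn determines where ice is added.

Short *et al.* [2] treated this free-boundary problem by giving the thermal boundary layer a thickness proportional to $z^{1/4}$, where $z$ is the height above the tip. They obtained a universal axisymmetric profile, whose radius away from the tip is $\frac43a^{1/4}z^{3/4}$, with $a$ a microscopic length. Chen and Morris [3] tested the idea that this profile is an attractor on 93 laboratory icicles. Some matched it closely, but many did not, and axisymmetry did not emerge naturally. The best agreement occurred in stirred air, although the theory assumes still air.

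Later work on icicles has concentrated on ripples and impurities [4–7]. For melting and dissolving bodies, the feedback of shape on a convective boundary layer has been worked out in planar and axisymmetric geometry [8,9], where Huang and Moore [9] found an attracting profile with the same 3/4 power. Stability has also been studied for film-controlled mineral growth [10] and for a cylinder growing by pure diffusion [11]. To our knowledge, the stability of the self-similar icicle under its own three-dimensional air flow has not been determined.

In this paper, we show that the shape is unstable, even with pure water, complete wetting and perfectly calm surroundings. Rising air drains sideways off a lengthwise ridge, which thins the boundary layer there and makes the ridge grow faster. We prove that this effect outpaces the thickening of the icicle when there are four or more ridges. The proof retains the inertia of the air and uses no numerical input.

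Section I sets out the model, and section II derives an exact dispersion relation for the self-similar shape. In section III we deduce the instability from two properties of the air flow, which are proved in section IV. Section V treats flutes of finite amplitude, and section VI returns to the experiments.

## I. Model

As in Ref. [2], the whole surface is wet and at the freezing point, $\Delta T$ above the distant air. The tip descends at a given speed $v_t$. Heat leaves through a laminar, quasi-steady boundary layer. We work to leading order in the slope of the surface and in the ratio of the layer thickness to the radius. On the self-similar shape, these vanish at large $z$ as $z^{-1/4}$ and $z^{-1/2}$.

Let $\ell=(\nu_a^2/g\beta_a\Delta T)^{1/3}$, where $\nu_a$ and $\beta_a$ are the kinematic viscosity and expansion coefficient of air. We measure $z$ in an arbitrary unit $Z$ and the distance $y$ from the surface in units of $\ell^{3/4}Z^{1/4}$. Horizontal dimensions of the ice are measured in units of $(\Lambda_a\Delta T/Lv_t)(Z/\ell)^{3/4}$, where $\Lambda_a$ is the conductivity of air and $L$ is the latent heat per unit volume.

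Consider a shape that travels with the tip. Its horizontal section has arclength $s$ and curvature $\kappa$, and moves outward along its normal at a rate $W$ per unit height. We take $\partial_z$ along the lines of steepest ascent on the surface. The spacing $h$ of these lines obeys $\partial_z\ln h=\kappa W$, and their geodesic curvature is $-W\partial_sW$.

Let $u_\parallel$, $u_\perp$ and $u_n$ be the scaled air velocities along these lines, across them, and normal to the surface. The standard boundary layer equations in surface coordinates [12] become

$$
\begin{aligned}
&\partial_zu_\parallel+\kappa Wu_\parallel+\partial_su_\perp+\partial_yu_n=0,\\
&\mathcal Du_\parallel=\partial_y^2u_\parallel+T,\\
&\mathcal Du_\perp+\kappa Wu_\parallel u_\perp-u_\parallel^2\,W\partial_sW=\partial_y^2u_\perp,\\
&\mathcal DT=\mathrm{Pr}^{-1}\partial_y^2T .
\end{aligned}\tag{1}
$$

Here $\mathcal D=u_\parallel\partial_z+u_\perp\partial_s+u_n\partial_y$, and the Prandtl number of air is $\mathrm{Pr}\approx0.7$. At $y=0$ the velocity vanishes and $T=1$. Far away, $u_\parallel$, $u_\perp$ and $T$ vanish. The balance of latent heat closes the problem:

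$$W=-\partial_yT|_{y=0}.\tag{2}$$

The boundary layer carries no information downward. An icicle of finite length is therefore described by the part $0<z<v_tt$ of a traveling solution.

## II. The self-similar shape and its perturbations

Put $\eta=y/z^{1/4}$, $u_\parallel=z^{1/2}u(\eta)$ and $T=\theta(\eta)$, and define

$$f=\int_0^\eta u,\qquad F=\tfrac32f,\qquad q=-\theta',\qquad E=\theta-\tfrac12u^2 .$$

Eqs. (1) and (2) are solved by a round icicle of radius $R=\frac43q(0)z^{3/4}$, provided that

$$u''+Fu'+E=0,\qquad \theta''+\mathrm{Pr}\,F\theta'=0,\tag{3}$$

with $u(0)=0$, $\theta(0)=1$ and $u,\theta\to0$ at infinity. This is the shape of Ref. [2], and Eq. (3) belongs to a classical family of similarity flows [13].

We use any solution with $u>0$ that decays exponentially. One exists for every Pr. On a finite interval, solving Eq. (3) with $F$ frozen maps the set $0\le u\le\sqrt2$ continuously and compactly into itself, so Schauder's theorem gives a solution. Local limits of these solutions have $\theta(0)=1$ and so cannot have $u\equiv0$ on $[0,1]$. Thus $F(1)$ stays bounded away from zero as the interval lengthens. This supplies uniform exponential barriers for $\theta$ and $u$, and we may pass to the limit.

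Clearly $\theta,q>0$. We need two further properties.

**(a)** *The velocity has a single maximum, $E>0$ wherever $u'>0$, and $fu'\le u^2/2$ everywhere.* On a maximal interval with $u'>0$, $E$ decreases. At its right end, $E=-u''\ge0$. Hence $E>0$ and $u''<0$ inside the interval, which must therefore begin at the wall. On it, $(fu'-u^2/2)'=fu''\le0$. Elsewhere the inequality is trivial.

**(b)** *If $\mathrm{Pr}\le1$, then $u^2\le2\theta$.* Eq. (3) gives
$$E''+FE'-uE=-(1-\mathrm{Pr})Fq-u'^2\le0,$$
which excludes a negative minimum of $E$.

Now give the icicle $m$ flutes:

$$r=R(z)(1+\delta),\qquad \delta=\epsilon z^\mu\cos m\phi .\tag{4}$$

The departure from self-similarity grows if $\mu>0$. To first order in $\epsilon$,

$$W=R_z\left[1+(1+\tfrac43\mu)\delta\right],\quad \kappa R=1+(m^2-1)\delta,\quad z\kappa W=\tfrac34+(\mu+\tfrac34m^2)\delta .$$

If the heat flux is prescribed as a function of height, as in Ref. [2], then $W$ is unperturbed and $\mu=-3/4$ for every $m$. All flutes then fade. Any instability must come from the response of the air, which we write as

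$$
\begin{aligned}
&u_\parallel=z^{1/2}(u+\delta\,U),\qquad T=\theta+\delta\,\Theta,\\
&u_\perp=-\epsilon m(\mu+\tfrac34)R_z\,z^{\mu+1/2}\,G\sin m\phi,\\
&\mathcal D\eta=-z^{-1/2}(F+c\,\delta\,\Psi),\qquad c=\mu+\tfrac32 .
\end{aligned}
$$

The last line fixes $u_n$, and $U,\Theta,G,\Psi$ are functions of $\eta$. With $\mathcal L=-\partial_\eta^2-F\partial_\eta+(1+\mu)u$, the four equations (1) become

$$
\begin{aligned}
&c\Psi'=cU+(\mu+\tfrac34m^2)u-\tfrac34m^2(\mu+\tfrac34)G,\\
&\mathcal LU=cu'\Psi+\Theta,\qquad \mathcal LG=u^2,\\
&\mathrm{Pr}^{-1}\Theta''+F\Theta'-\mu u\Theta=cq\Psi .
\end{aligned}
$$

For $\mu\ge0$, the maximum principle gives a unique $G$ vanishing at both ends. We apply $\mathcal L$ to the first equation and use $\mathcal Lu=\theta+(\mu+\frac12)u^2$. This eliminates $U$ and $G$ and leaves the equivalent problem

$$
\begin{aligned}
&\mathcal P\Psi\equiv\mathcal L\Psi'-cu'\Psi=\Theta+\sigma,\\
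&\mathrm{Pr}^{-1}\Theta''+F\Theta'-\mu u\Theta=cq\Psi .
\end{aligned}\tag{5}
$$

At the wall $\Psi=\Psi'=\Theta=0$, and at infinity $\Psi'$ and $\Theta$ decay. The number of flutes enters only through the source,

$$c\,\sigma=(\mu+\tfrac34m^2)\,\theta+\left[\mu(\mu+\tfrac12)-\tfrac3{16}m^2\right]u^2 .\tag{6}$$

Let $\mathcal R[\sigma]=\Theta'(0)/\theta'(0)$ be the relative change in heat flux produced by a source $\sigma$. Eq. (2) requires $\mathcal R[\sigma]=1+\frac43\mu$.

The responses to the two sources in Eq. (6) are related. From Eq. (3),

$$
\begin{aligned}
&\mathcal Pu=-q,\qquad \mathcal Pf=\theta+(\mu+\tfrac12)u^2-cfu',\\
&\mathcal P(\eta u)=-\eta q+3\theta+(\mu-\tfrac12)u^2+Fu'.
\end{aligned}\tag{7}
$$

Substitution then shows that $\Theta=\eta\theta'$, $\Psi=\eta u+F/c$ solves Eq. (5) with $c\sigma=3(\mu+2)\theta+\mu(\mu+\frac52)u^2$. Its response is 1. Writing $\chi(\mu)=\mathcal R[u^2]$, we have

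$$3(\mu+2)\,\mathcal R[\theta]=c-\mu(\mu+\tfrac52)\chi .$$

Eliminating $\mathcal R[\theta]$ gives the dispersion relation $D_m(\mu)=0$, where

$$
\begin{aligned}
D_m&=(2\mu+3)\left[(\mu+1)(2\mu+3)-\tfrac38m^2\right]+\chi(\mu)\,S_m,\\
S_m&=\tfrac3{16}m^2(4\mu^2+13\mu+6)-\mu(\mu+1)(2\mu+3).
\end{aligned}\tag{8}
$$

All the properties of the air are contained in the single function $\chi$, which does not depend on $m$. As a check, Eq. (8) is satisfied for any value of $\chi$ by $(m,\mu)=(0,-1)$ and $(1,-\frac34)$. These are the vertical and horizontal translations of the icicle.

## III. Non-ideal icicles and fluting

Our main result is the following.

> *For any $\mathrm{Pr}>0$, the linearized problem has a mode (4) with $\mu>0$ whenever*
> $$m^2\,[1-\chi(0)]>8.\tag{9}$$
> *For $2/3\le\mathrm{Pr}\le1$, this holds for every $m\ge4$. In the same range, every $m\ge8$ has a mode with $\mu>1/2$.*

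The proof uses two facts, established in section IV.

**(A)** For every $\mathrm{Pr}>0$ and $\mu\ge0$, Eq. (5) is uniquely solvable, and $\chi$ is continuous in $\mu$.

**(B)** For $2/3\le\mathrm{Pr}\le1$ and $0\le\mu\le3/2$, we have $\chi^2<1/5$.

For $m\ge1$, the cubic $S_m$ is positive at $\mu=0$ and negative at large $\mu$. Let $\mu_*>0$ be its largest zero. There the unknown function $\chi$ drops out of Eq. (8), and

$$D_m(\mu_*)=(\mu_*+1)(2\mu_*+3)^2\left[1-\frac{2\mu_*}{4\mu_*^2+13\mu_*+6}\right]>0 .$$

On the other hand, $D_m(0)=9-\frac98m^2[1-\chi(0)]$ is negative under condition (9). By (A), there is a root in $(0,\mu_*)$. By (B), $\chi(0)<1/2$, so condition (9) holds for all $m\ge4$.

For $m\ge8$, (B) also gives

$$D_m(\tfrac12)=24-3\chi-\tfrac3{16}m^2\left(8-\tfrac{27}2\chi\right)\le159\chi-72<0 .$$

Since $S_m(\frac12)>0$, we have $\mu_*>\frac12$, and a root lies in $(\frac12,\mu_*)$. This proves the result.

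The relative depth of the flutes at the top of the icicle grows as $(v_tt)^\mu$. The amplification is spatial: an asymmetry maintained at a height $z_0$ near the tip is multiplied by $(z/z_0)^\mu$ higher up. A universal shape should forget such details of the tip, but this one magnifies them until the linear approximation fails.

Bound (B) does not decide the case $m=3$, for which we can give only an estimate. At $\mu=0$, the source $u^2$ amounts to lowering $\gamma$ in
$$f'''+\tfrac32ff''-\gamma f'^2+\theta=0,$$
so $\chi(0)=-\partial_\gamma\ln q(0)$ at $\gamma=\frac12$. The standard heat transfer coefficients at $\mathrm{Pr}=0.7$ are 0.4511 for a cone [14] and 0.4576 for the lowest point of a sphere [15]. Multiplied by $(6/7)^{1/4}$ and $(3/4)^{1/4}$ to match our scaling, they give $q(0)=0.434$ at $\gamma=\frac37$ and $q(0)=0.426$ at $\gamma=\frac34$. Interpolation yields $\chi(0)\approx0.06$, so that condition (9) reads $m^2\gtrsim8.5$. This suggests that three flutes also grow in air, very slowly.

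## IV. Response of the air

### Proof of (A)

The coefficients of Eq. (5) approach constants exponentially, with $F\to F_\infty>0$. Its homogeneous solutions are therefore asymptotic to those of the limiting system [16], whose exponents are $0$ (three times), $-F_\infty$ and $-\mathrm{Pr}F_\infty$. The solutions allowed at infinity form a three-dimensional space, have bounded $\Psi$, and depend continuously on $\mu$. An exponentially decaying source adds an allowed particular solution. Since there are three wall conditions, it suffices to show that $\sigma=0$ implies $\Psi=\Theta=0$.

We factor $\mathcal P$ and count sign changes, following the classical method of Pólya [17]. By (a), $(f/u)'>0$. Also $\mathcal Pf>0$ for $\mu\ge0$. This is immediate from Eq. (7) where $u'\le0$, and elsewhere (a) gives $\mathcal Pf\ge\theta-u^2/4>0$.

For any $w>0$ with $d=wf'-w'f>0$, set

$$\rho=\exp\int_0^\eta F,\qquad \zeta=\frac{w\Psi'-w'\Psi}{d},\qquad J=\frac{\rho d^2\zeta'}{w}.$$

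Differentiation shows that

$$\mathcal P\Psi=\frac{\Psi}{w}\mathcal Pw-\frac1\rho\left[\frac{\rho\,(d\zeta)'}{w}\right]'+\left[\frac{(1+\mu)u}{w}-\frac{w''}{w^2}\right]d\zeta .$$

Subtracting $\zeta$ times the same identity for $\Psi=f$ gives

$$J'=\rho d\left[\zeta\,\mathcal Pf-\mathcal P\Psi+(\Psi-\zeta f)\,\frac{\mathcal Pw}{w}\right].\tag{10}$$

We first construct a positive solution of $\mathcal Pw_0=0$. Take $w=u$ in Eq. (10). Let $\mathcal P\Psi=0$, with $\Psi=\Psi'=0$ and $\Psi''=1$ at some point $\eta_1$. Just to the left of $\eta_1$ we have $\Psi>0$, $\zeta<0$ and $J>0$. While these signs hold, Eq. (10) gives $J'<0$, because $\mathcal Pu<0<\mathcal Pf$. Thus $J$, $-\zeta$ and $\Psi/u$ all increase toward the wall, and the signs persist on $(0,\eta_1)$.

Normalize the wall data of $\Psi$ to unit length and let $\eta_1\to\infty$ along a subsequence. The limit $w_0$ is a nonzero solution with $w_0/u$ nonnegative and nonincreasing. It is positive, since otherwise it would vanish on a half-line, and it has $(f/w_0)'>0$. It also decays, so it is asymptotic to a multiple of $e^{-F_\infty\eta}$.

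Now let $(\Psi,\Theta)$ solve Eq. (5) with $\sigma=0$, and take $w=w_0$. Eq. (10) becomes

$$J'=\rho d\,(\zeta\,\mathcal Pf-\Theta).$$

Either $w_0(0)>0$, or $w_0(0)=0<w_0'(0)$. In both cases Taylor expansion shows that $\Psi/w_0$ and $J$ vanish at the wall. At infinity, $\zeta$ is bounded and $\rho d^2/w_0$ tends to a positive constant.

Call a maximal open interval on which a function is nonzero a *lobe*. We state the next three facts for positive lobes; they also hold with all signs reversed.

1. *Each positive lobe of $\Psi$ contains a point with $\zeta>0$.* The ratio $\Psi/w_0$ rises from zero at the left end of the lobe.
2. *Each positive lobe of $\zeta$ contains a point with $\Theta>0$.* Otherwise $J$ would increase strictly from a nonnegative value at the left end. Then $\zeta$ would increase, the lobe would extend to infinity, and $\zeta$ would be unbounded.
3. *Each positive lobe of $\Theta$ contains a point with $\Psi<0$.* This is the maximum principle for the second of Eqs. (5), since $\Theta$ vanishes at both ends of the lobe.

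Thus every alternating sequence of signs taken by $\Psi$ is also taken by $\zeta$, by $\Theta$, and finally by $-\Psi$.

These sequences have bounded length. The solutions are analytic, and the exponents at infinity are real, so one of $\Psi,\Psi',\Psi'',\Theta,\Theta'$ eventually has a fixed sign. By Rolle's theorem, $\Psi$ or $\Theta$ has finitely many zeros.

If $\Psi\not\equiv0$, take its longest alternating sequence, of length $n$. Then $\Psi$ has alternating sequences of length $n$ starting with either sign. Placing the earlier of the two starting points in front of the other sequence gives one of length $n+1$, a contradiction. Hence $\Psi=0$ and $\Theta=\mathcal P\Psi=0$.

### Proof of (B)

In the spirit of Crocco's transformation [12], we compare the perturbed and unperturbed flows at equal temperature. Put

$$Y=\Theta/\theta',\qquad b=Y',\qquad V=\Psi'-u'Y .$$

The second of Eqs. (5) becomes $c\Psi=cuY+Fb-b'/\mathrm{Pr}$. We differentiate this relation, and also substitute it into the first of Eqs. (5), using $\mathcal Lu'=cuu'-q$. For $\sigma=u^2$, the results are

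$$-\mathrm{Pr}^{-1}b''+Fb'+(c+\tfrac32)ub=cV,\tag{11}$$

$$\mathcal LV+(2\theta-u^2)b+(\mathrm{Pr}^{-1}-1)u'b'=u^2,\tag{12}$$

with $b(0)=\chi$ and $b'(0)=V(0)=0$.

For $\mathrm{Pr}\le1$, the quantities $b$, $b'$, $u/\theta$, $u'/\theta$, $V/\theta$ and $V'/\theta$ grow at most as powers of $\eta$. All boundary terms at infinity below therefore vanish. Integrals without limits run over $(0,\infty)$.

Let $I=\int u\theta$. Multiplying the first of Eqs. (3) by $u$ gives

$$I=\int u'^2+\tfrac54\int u^3 .\tag{13}$$

Next, multiply Eq. (11) by $\theta b$ and Eq. (12) by $V$, and integrate. The function $\theta'/\mathrm{Pr}+F\theta$ has derivative $\frac32u\theta$ and wall value $-\frac32I$, so

$$\tfrac34I\chi^2+\mathrm{Pr}^{-1}\!\int\theta b'^2+(c+\tfrac34)\int u\theta b^2=c\int\theta bV,\tag{14}$$

$$\int V'^2+(c+\tfrac14)\int uV^2+2\int\theta bV=\int u^2V+\int u^2bV-(\mathrm{Pr}^{-1}-1)\int u'b'V .\tag{15}$$

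To control the last term, we show that

$$K\equiv\int\frac{u'^2V^2}{\theta}\le16\int(V'^2+uV^2).\tag{16}$$

With $k=q/\theta$, integration by parts and Eq. (3) give

$$K=\int\frac{uE}{\theta}V^2+\int\frac{(F-k)uu'}{\theta}V^2-2\int\frac{uu'}{\theta}VV' .$$

The first term is at most $\int uV^2$. By (b), the third is at most $\frac12K+4\int V'^2$. For the second term there are two cases.

Where $u'\ge0$, (a) and (b) give $Fu'\le\frac32\theta$, so the coefficient of $V^2$ is at most $\frac32u$.

Where $u'<0$, the coefficient is positive only if $k>F$. Integrating the second of Eqs. (3) gives

$$(k-\mathrm{Pr}F)\,\theta=\tfrac32\mathrm{Pr}\int_\eta^\infty u\theta>0 .$$

Hence $k'=k(k-\mathrm{Pr}F)>0$, which implies $\int_\eta^\infty\theta\le\theta/k$. Since $u$ decreases beyond $\eta$, we obtain $(k-F)^2\le k(k-\mathrm{Pr}F)\le\frac32u$. By (b),

$$\frac{(k-F)u|u'|}{\theta}\le\frac{u'^2}{4\theta}+\frac{(k-F)^2u^2}{\theta}\le\frac{u'^2}{4\theta}+3u .$$

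Altogether $K\le\frac34K+4\int(V'^2+uV^2)$, which is Eq. (16).

For $2/3\le\mathrm{Pr}\le1$ we have $(1-\mathrm{Pr})^2/\mathrm{Pr}\le1/6$. Young's inequality, together with (b) and Eq. (16), now bounds the three terms on the right of Eq. (15):

$$
\begin{aligned}
\int u^2V&\le\frac{2c}3\int uV^2+\frac3{8c}\int u^3,\\
\int u^2bV&\le2\int u\theta b^2+\frac14\int uV^2,\\
(\mathrm{Pr}^{-1}-1)\left|\int u'b'V\right|&\le\frac2{c\,\mathrm{Pr}}\int\theta b'^2+\frac c3\int(V'^2+uV^2).
\end{aligned}
$$

Use Eq. (14) to eliminate $\int\theta bV$ from Eq. (15). Since $c\le3$, every integral containing $b$ or $V$ on the right is absorbed on the left. What remains is

$$\frac3{2c}I\chi^2\le\frac3{8c}\int u^3 .$$

By Eq. (13), $\int u^3<\frac45I$, and so $\chi^2<1/5$.

## V. Flutes of finite amplitude

At infinite Prandtl number, the limit used for dissolution in Refs. [8,9], the nonlinear problem can also be treated. Inertia drops out and the fluid follows the lines of steepest ascent. The flux law of Acrivos and Stewart [18] then reads

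$$W\propto h^{1/3}\left(\int_0^zh^{4/3}dz\right)^{-1/4},\tag{17}$$

with the integral taken along such a line.

Label the lines by $\alpha$, so that $ds=h\,d\alpha$, and let $\alpha+\Phi$ be the direction of the normal to the section. The geometry requires $h_z=W(1+\Phi_\alpha)$ and $\Phi_z=-W_\alpha/h$. With $\tau=\ln z$, $W=R_ze^B$ and $h=Re^{3B+P}$, these relations and Eq. (17) become

$$
\begin{aligned}
P_\tau&=\tfrac32(e^{4B}-1),\\
4B_\tau&=e^{-2B-P}(1+\Phi_\alpha)+1-2e^{4B},\\
\tfrac43\Phi_\tau&=-e^{-2B-P}B_\alpha .
\end{aligned}\tag{18}
$$

Denote the nonlinear parts of the right sides by $g_0,g_1,g_2$. For components proportional to $e^{\xi\tau+in\alpha}$, we find

$$
\begin{aligned}
&B=\frac{\xi g_1-g_0+\frac34ing_2}{\Delta},\qquad P=\frac{6B+g_0}{\xi},\\
&\Phi=\frac{3}{4\Delta}\left[\left(4\xi+10+\frac6\xi\right)g_2-ing_1+\frac{in}{\xi}g_0\right],
\end{aligned}\tag{19}
$$

where $\Delta=4\xi^2+10\xi+6-\frac34n^2$. The condition $\Delta=0$ independently reproduces Eq. (8) with $\chi=0$. Its larger root, for $n=m$, is

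$$\mu_m=\frac{\sqrt{1+3m^2}-5}{4}.\tag{20}$$

Thus precisely the modes $m\ge3$ grow, with $\mu_4=1/2$, and the exponents increase without bound.

Each growing mode extends to a solution of Eq. (18). Fix $m\ge3$, and choose $\lambda\in(\mu_m,2\mu_m)$ different from every $\mu_n$. On the line $\mathrm{Re}\,\xi=\lambda$, $|\Delta|$ is bounded below by a positive multiple of $|\xi|^2+n^2$. We use Sobolev spaces of functions with period $2\pi/m$ in $\alpha$, with norms $\|e^{-\lambda\tau}\,\cdot\,\|_{H^j}$. Eq. (19) then defines a bounded map from $(g_0,g_1,g_2)\in H^3\times H^2\times H^2$ to $(P,B,\Phi)\in(H^3)^3$.

Multiply the $g_i$ by a smooth cutoff equal to 1 for $\tau\le0$ and to 0 for $\tau\ge1$. Seek the solution as the linear mode of amplitude $\epsilon$ plus a correction. The mode alone produces sources of norm $O(\epsilon^2)$, because $\lambda<2\mu_m$. Since $H^2$ and $H^3$ are algebras in two dimensions, the sources depend on corrections of norm $O(\epsilon^2)$ with Lipschitz constant $O(\epsilon)$. For small $\epsilon$, the contraction mapping theorem gives a $C^1$ solution of Eq. (18) on $0<z\le1$. Its sections close by their $m$-fold symmetry, and their curvature is

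$$\kappa R=1+(m^2-1)\,\epsilon z^{\mu_m}\cos m\alpha+O(\epsilon^2z^\lambda).$$

Eq. (18) is autonomous, so we may replace $z$ by $z/H$ for any length $H$, keeping $\epsilon$ fixed. For large $H$, the resulting icicle is arbitrarily close to the self-similar shape when it has unit length. It departs from that shape by a fixed relative amount when it reaches length $H$. In this limit, the instability is therefore nonlinear.

## VI. Conclusion

We have shown that the self-similar icicle is linearly unstable in still air once the boundary layer is allowed to respond to the shape. Every mode with four or more flutes grows relative to the radius. At infinite Prandtl number, the threshold is exactly three flutes and the instability holds for the full nonlinear equations.

This offers a reason why axisymmetry did not emerge naturally in the experiments of Ref. [3]. The exponents depend only on $m$ and Pr, which is consistent with the observed lack of any trend with temperature or supply rate. The mechanism also requires the ice to steer the air. To the extent that stirring and rotation make the heat flux uniform around each section, they restore the decaying exponent $-3/4$. They would then improve the agreement with the self-similar shape, as was observed.

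These comparisons are only qualitative. The theory requires the boundary layer to be thinner than $R/m$, which holds for each fixed $m$ at large $z$. On an icicle 50 cm long with $a=10^{-4}$ cm, however, the layer is about 1 cm thick and $R\approx2.5$ cm, so lateral diffusion will alter the exponents. We have also left out radiation and evaporation [19], turbulence, and the physics of the tip, and we have not shown that a flute develops into a branch. A direct test would be to reconstruct the sections of large icicles grown in still air and to follow their azimuthal Fourier amplitudes with height.
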